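\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amscd}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{Derived McKay correspondence for $GL(3,\mathbf{C})$ by weighted blow-ups}
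\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawamata's semi-orthogonal decomposition of the equivariant derived category
of a finite subgroup of $GL(3,\mathbf{C})$.
Starting from the theorem of Bridgeland, King and Reid, we reach a maximal $\mathbf{Q}$-factorial terminalization
by repeating one explicit weighted blow-up, always along a fixed locus of the largest age not exceeding $1$.
No flips are needed.
\end{abstract}

\maketitle

\section{introduction}

In this paper we give a short proof of the following theorem of Kawamata (\cite{GL3}~Theorem~1).
We write $D(\cX)$ for $D^b(\text{coh}(\cX))$.

\begin{Thm}\label{main}
Let $G \subset GL(3,\bC)$ be a finite subgroup with quotient map $\pi: \bC^3 \to X = \bC^3/G$,
and let $B$ be the $\bQ$-divisor satisfying $\pi^*(K_X+B) = K_{\bC^3}$.
Let $V_1,\dots,V_m$ be the linear subspaces whose pointwise stabilizer is not contained in $SL(3,\bC)$,
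and which are either zero or the whole fixed space of that stabilizer.
Let $G_j$ be the setwise stabilizer of $V_j$ divided by the pointwise stabilizer.

Then $(X,B)$ has a maximal $\bQ$-factorial terminalization $f: Y \to X$ with only terminal quotient singularities,
and there are smooth varieties $Z_1,\dots,Z_l$ and fully faithful functors $\Phi_1,\dots,\Phi_l,\Phi$
giving a semi-orthogonal decomposition
\[
D([\bC^3/G]) = \langle \Phi_1(D(Z_1)), \dots, \Phi_l(D(Z_l)), \Phi(D(\tilde Y)) \rangle.
\]
Here $\tilde Y$ is the smooth Deligne-Mumford stack associated to $Y$, and each $Z_i$ is of one of three kinds:

\begin{enumerate}
\item[(0)] a point, in which case the origin is one of the $V_j$;

\item[(1)] a smooth rational affine curve which is finite over $V_j/G_j$ for some line $V_j$;

\item[(2)] the minimal resolution of $V_j/G_j$ for some plane $V_j$.
\end{enumerate}

A given index $j$ may occur several times or not at all.
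\end{Thm}

Our wording differs from \cite{GL3} in two places.
First, we omit the lines which lie in a reflecting plane and have the same pointwise stabilizer as the plane.
This makes the list of the $V_j$ finite, and can only strengthen the conclusion.
Second, all the $Z_i$ are called affine there.
In the case (2) this has to mean projective over an affine surface, because $V_j/G_j$ can be singular,
as it is for the group generated by $\text{diag}(-1,-1,1)$ and $\text{diag}(1,1,-1)$.

The case $G \subset SL(3,\bC)$ is the theorem of Bridgeland-King-Reid \cite{BKR}.
Following Ishii-Ueda \cite{IU} and Kawamata, we use it to replace $[\bC^3/G]$ by a stack with abelian stabilizers.
From that point on, the proof in \cite{GL3} constructs $Y$ by the minimal model program \cite{BCHM},
connects it to this stack by divisorial contractions, flips and changes of the boundary,
and treats each of these by toroidal versions of the results of \cite{logcrep}, \cite{toric}, \cite{toricII}, \cite{toricIII}.
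Irrational curves are then excluded by means of a compactification and Hochschild homology.
We know of no other proof for general $G$; real reflection groups are treated explicitly in \cite{IN}.

We use a single operation instead.
It is the weighted blow-up of a fixed locus of a group element, with the weights given by the eigenvalues,
followed by the removal of a root along the exceptional divisor.
If the age $a$ of the element is at most $1$, then this operation splits off copies of the derived category of the center
(Theorem~\ref{sod}, proved directly), and it multiplies every log discrepancy by a factor between $1$ and $1/a$.
The new point is to choose $a \le 1$ {\em as large as possible}.
Then the set of divisors of log discrepancy at most $1$ never changes,
so the process stops exactly at a maximal $\bQ$-factorial terminalization (Theorem~\ref{maximal}).
The same process decomposes the centers, and the curves which appear are rational
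because the Grothendieck group of $[\bC^3/G]$ is finitely generated.

Besides \cite{BKR} and Luna's slice theorem, we quote only the standard facts stated in \S\ref{known}.
In particular, no result of \cite{GL3}, \cite{BCHM} or the four toric papers is used.

\section{ages and the DK-hypothesis}

We work over $\bC$, and put $\zeta_n = \exp(2\pi\sqrt{-1}/n)$.
In a semi-orthogonal decomposition (SOD) $\langle \cA_1,\dots,\cA_k \rangle$
we have $\Hom(\cA_i,\cA_j) = 0$ for $i > j$.
Functors between derived categories are derived, and we often omit the embedding functors from an SOD.

A {\em prime divisor above} a normal variety $X$ is a prime divisor $\Delta$ on a normal variety $X'$
with a birational morphism $h: X' \to X$; it is identified with its valuation.
Its {\em log discrepancy} for a pair $(X,B)$ is
\[
A_{X,B}(\Delta) = 1 + \ord_{\Delta}(K_{X'} - h^*(K_X+B)).
\]
The pair is {\em KLT} if all these numbers are positive.
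A {\em maximal $\bQ$-factorial terminalization} of a KLT pair is a projective birational morphism $Y \to X$
from a $\bQ$-factorial terminal variety, such that the prime divisors on $Y$ are exactly
the prime divisors above $X$ with $A_{X,B}(\Delta) \le 1$.

The following class of stacks will be stable under our constructions.

\begin{Defn}
An {\em orbifold} in this paper is a stack $\cX = [P/T]$, where $P$ is a smooth variety and $T$ is a torus
acting faithfully with finite stabilizers $T_z$, such that there is a good quotient $P \to |\cX|$ onto a
quasi-projective variety.
Thus $P \to |\cX|$ is affine and $\cO_{|\cX|} = \cO_P^T$.
\end{Defn}

All orbits have the same dimension, so they are closed and are the fibers of $P \to |\cX|$.
Hence the $T$-stable open subsets of $P$ are the inverse images of the open subsets of $|\cX|$.
By the slice theorem \cite{Luna}, $\cX$ is \'etale locally on $|\cX|$ of the form $[M/T_z]$,
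where $M \subset P$ is a smooth slice on which $T_z$ acts faithfully.
Put $B_{\cX} = \sum (1-1/e_{\Delta})\Delta$, where $e_{\Delta}$ is the order of the stabilizer at a general point of
the prime divisor $\Delta \subset |\cX|$.
Then $(|\cX|,B_{\cX})$ is a $\bQ$-factorial KLT pair, and $K_{\cX}$ is the pull-back of $K_{|\cX|}+B_{\cX}$.
We denote its log discrepancies by $A_{\cX}$.
If $B_{\cX} = 0$, then $\cX$ is the smooth Deligne-Mumford stack associated to the variety $|\cX|$.

\begin{Defn}
A {\em sector} of $\cX$ is a pair $(g,F)$ of an element $1 \ne g \in T$ and a connected component $F$ of the fixed locus $P^g$.
Let $n$ be the order of $g$, let $c$ be the codimension of $F$, and let $\zeta_n^{w_1},\dots,\zeta_n^{w_c}$ with $0 < w_i < n$
be the eigenvalues of $g^*$ on the conormal bundle of $F$.
The {\em age} of the sector is
\[
a = w/n, \qquad \text{where } w = w_1 + \dots + w_c.
\]
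Its {\em center} is the orbifold $\cZ = [F/(T/T_F)]$, where $T_F$ is the finite subgroup which fixes $F$ pointwise.
\end{Defn}

Here $F$ is smooth, and it is $T$-stable because $T$ is commutative and connected.
The variety $|\cZ|$ is closed in $|\cX|$.
There are only finitely many sectors.

Kawamata's DK-hypothesis (\cite{DK}, \cite{GL3}~\S 2) predicts that a birational modification which decreases the canonical divisor
removes a semi-orthogonal summand from the derived category.
A sector of age at most $1$ provides such a modification.
Its local model is the following.

\begin{Expl}\label{star}
Let a finite group $\Gamma$ act diagonally on $\bC^d$.
Then $[\bC^d/\Gamma]$ is the toric stack of the positive orthant, with the standard basis as ray generators.
An element of $\Gamma$ gives a lattice vector $v = \frac 1n(w_1,\dots,w_c,0,\dots,0)$.
We take the star subdivision at $v$, and use $v$ itself as the new ray generator even if it is not primitive.
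The canonical divisor of the stack then drops by $1-a$ times the new divisor.
\end{Expl}

The relation between ages and discrepancies is due to Reid and Tai; see Ito-Reid \cite{IR}.
For $\Gamma \subset SL(d,\bC)$ it is well known that star subdivisions at the elements of age $1$ give a terminalization
(see e.g. \cite{BF}).
Sequences of stacky blow-ups are used by Bergh \cite{Bergh} to simplify stacks with abelian stabilizers,
and our presentation of a weighted blow-up as a quotient by $\Gm$ is the usual one (cf. \cite{ATW}).

The SOD of the next section is of a known type.
Its toric case is covered by Kawamata's work (\cite{logcrep}, \cite{toricII}, \cite{toricIII}),
root stacks are treated in \cite{IU}, and cyclic quotients with $w_1 = \dots = w_c = 1$ by Krug-Ploog-Sosna \cite{KPS}.
It can also be viewed as a wall crossing in the sense of \cite{BFK} and \cite{HL}.
The idea of comparing line bundles whose weights lie in an interval is taken from these works.

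\section{extraction of a sector}

We fix a sector $(g,F)$ of an orbifold $\cX = [P/T]$, keep the above notation, and write $\zeta = \zeta_n$.

Each $z \in F$ has a $T$-stable affine neighborhood $U = \Spec R$ with $T$-eigenfunctions $x_1,\dots,x_c$ such that
$g^*x_i = \zeta^{w_i}x_i$, the morphism $x: U \to \bC^c$ is smooth, and $x^{-1}(0) = F \cap U$.
Indeed we take eigenfunctions in the ideal of $F$ which give a basis of the conormal space at $z$, and shrink $U$.
We call $U$ a {\em chart}.
For $k \in \bZ$, let $J_k \subset R$ be the ideal generated by the monomials $x^{\nu}$ with $\sum \nu_iw_i \ge k$.

These ideals do not depend on the choice of the $x_i$.
Since $g$ acts trivially on $R/(x)$, we have $R = R^g + (x)$, hence $R = \sum_{\nu} R^gx^{\nu} + (x)^k$ for every $k > 0$.
Suppose that $g^*\varphi = \zeta^k\varphi$ with $0 < k < n$.
Then $\varphi$ is, modulo $(x)^k \subset J_k$, a combination of monomials with $\sum \nu_iw_i \equiv k \pmod n$, and so $\varphi \in J_k$.
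Thus any other choice $x'_i$ satisfies $x'_i \in J_{w_i}$, and the claim follows by symmetry.
We obtain $T$-stable ideal sheaves $J_k \subset \cO_P$, which we set equal to $\cO_P$ outside $F$.

We define
\[
Q = \Spec_P \Big( \bigoplus_{k \in \bZ} J_ks^{-k} \Big),
\]
where $s$ is a variable.
The torus $T \times \Gm$ acts on $Q$, the second factor by scaling $s$.
The open subset $\{s \ne 0\}$ is $P \times \Gm$.
Over a chart, $Q = \Spec R[s,y_1,\dots,y_c]$ with $y_i = x_is^{-w_i}$.
This is the base change of the smooth morphism $x$ by the map $\bC^{1+c} \to \bC^c$ given by $x_i = s^{w_i}y_i$.
Hence $Q$ is smooth.
Let $Q^o \subset Q$ be the open subset where the $J_ks^{-k}$ with $k > 0$ do not all vanish; over a chart it is $\{y \ne 0\}$.
Then $E = \{s = 0\} \subset Q^o$ is a smooth prime divisor, which is a bundle over $F$ with fiber $\bC^c \setminus \{0\}$.

The element $\gamma = (g,\zeta) \in T \times \Gm$ has order $n$.
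It multiplies $s$ by $\zeta$, and it fixes $F$ and the $y_i$.
So $\langle \gamma \rangle$ acts freely outside $\{s=0\}$ and trivially on $\{s=0\}$.
Therefore $Q/\langle \gamma \rangle$ is smooth, and $E$ maps isomorphically onto a smooth divisor $E'$ in
$P' = Q^o/\langle \gamma \rangle$.

\begin{Defn}
The {\em extraction} of the sector $(g,F)$ is the stack $\cX' = [P'/T']$, where $T' = (T \times \Gm)/\langle \gamma \rangle$.
\end{Defn}

The weighted blow-up $\cW = [Q^o/(T \times \Gm)]$ has proper morphisms
\[
\begin{CD}
\cX @<p<< \cW @>q>> \cX'
\end{CD}
\]
which are isomorphisms over the complement of $F$.
The morphism $q$ is flat, and $q_*$ is the exact functor of $\gamma$-invariants.
We regard $E$ and $E'$ as divisors on $\cW$ and $\cX'$, so that $q^*E' = nE$.

\begin{Lem}\label{geometry}
(1) $\cX'$ is an orbifold, and $|\cX'| \to |\cX|$ is projective and birational.
It has one exceptional divisor if $c \ge 2$, and it is an isomorphism if $c = 1$.

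(2) $p^*K_{\cX} = q^*(K_{\cX'} + (1-a)E')$.

(3) The natural maps give $p_*\cO_{\cW}(jE) = \cO_{\cX}$ for $0 \le j < w$,
and $q_*\cO_{\cW}(jE) = \cO_{\cX'}$ for $0 \le j < n$.
\end{Lem}

\begin{proof}
(1) The $\cO_{|\cX|}$-algebra $\bigoplus_{k \ge 0} J_k^Ts^{-k}$ is finitely generated.
Take a point of $Q^o$ above $z \in F$, with $y_i \ne 0$ say, and let $r$ be the order of $T_z$.
As the orbit of $z$ is closed, there is an eigenfunction $\varphi \in R$ with $\varphi(z) \ne 0$
such that $\varphi y_i^r$ is $T$-invariant.
Hence $Q^o$ is covered by the affine open subsets on which a homogeneous local section of positive degree of this algebra
is invertible.
It follows that $\Proj \bigoplus_{k \ge 0} J_k^T$ is a good quotient of $Q^o$ by $T \times \Gm$, and so of $P'$ by $T'$.
The stabilizers are finite, because this is so for $T$ on $P$ and for $\Gm$ on $Q^o$, and they are generically trivial.
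The fiber of $|\cX'| \to |\cX|$ over a point of $|\cZ|$ is a finite quotient of $\bP(w_1,\dots,w_c)$,
which gives the last assertion.

(2) We have
\[
dx_1 \wedge \dots \wedge dx_c \wedge \frac{ds}s = s^{w-1}dy_1 \wedge \dots \wedge dy_c \wedge ds.
\]
Thus $K_{\cW} = p^*K_{\cX} + (w-1)E$.
On the other hand $K_{\cW} = q^*K_{\cX'} + (n-1)E$ by the ramification formula.

(3) Over a chart, $p_*\cO_{\cW}(jE)$ is the part of $\Gm$-weight $j$ of $R\Gamma(Q^o,\cO)$,
where $s$ has weight $1$ and $y_i$ has weight $-w_i$.
The part of weight $j \ge 0$ of $R[s,y]$ is $Rs^j$.
The $y_i$ form a regular sequence with quotient $(R/(x))[s]$.
So the local cohomology of $R[s,y]$ along $\{y = 0\}$ lies in degree $c$, and is filtered by the modules
$(R/(x))[s]\,y^{-\nu}$ with all $\nu_i \ge 1$.
Its weights are at least $w$, and the first formula follows.
The second holds because the order of a $\gamma$-invariant rational function along $E$ is divisible by $n$.
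\end{proof}

\begin{Thm}\label{sod}
Assume that $a \le 1$.
Then $\Phi = p_*q^*: D(\cX') \to D(\cX)$ is fully faithful, and there is an SOD
\[
D(\cX) = \langle D(\cZ), \dots, D(\cZ), \Phi(D(\cX')) \rangle
\]
with $(1-a)|T_F|$ copies of $D(\cZ)$.
\end{Thm}

\begin{proof}
For a character $\chi$ of $T$, let $\cO(\chi)$ be the line bundle on $\cX$ whose sections are the
eigenfunctions of character $\chi$.
A sheaf on $[F/T]$ splits into eigensheaves of $g^*$, and we say that the eigenvalue $\zeta^j$ has {\em weight} $j$ modulo $n$.
The conormal bundle $N^{\vee}$ has weights $w_1,\dots,w_c$.
The sheaf $\cO(\chi)|_F$ has weight $j$ exactly when $\chi(g)\zeta^j = 1$, that is, when $(\chi,j)$ is a character of $T'$.
In this case we have a line bundle $L(\chi,j)$ on $\cX'$ with
\[
q^*L(\chi,j) = p^*\cO(\chi)(jE).
\]
We call a character $(\chi,j)$ of $T'$ {\em small} if $0 \le j < w$.
Note that $w \le n$ by assumption.

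\vskip 1pc

{\em Step 1}.
We split off the copies of $D(\cZ)$.

Let $\iota: [F/T] \to \cX$ be the embedding, and let $\cB_j \subset D([F/T])$ be the part of weight $j$.
Under the action of $T_F$, it splits further into $|T_F|/n$ orthogonal summands.
Each of them is equivalent to $D(\cZ)$, since every character of $T_F$ extends to $T$.

If $\beta$ is a sheaf on $[F/T]$, then the cohomology sheaves of $\iota^*\iota_*\beta$ are the $\beta \otimes \bigwedge^kN^{\vee}$.
Hence, for any $\beta \in \cB_j$, the cone of $\iota^*\iota_*\beta \to \beta$ has its weights among $j+1,\dots,j+w$.
If $w \le j' \le j < n$, then these integers lie strictly between $j'$ and $j'+n$.
Therefore
\[
\Hom(\iota_*\beta,\iota_*\beta') = \Hom(\beta,\beta') \qquad (\beta \in \cB_j,\ \beta' \in \cB_{j'}),
\]
and this group vanishes if $j' < j$.
So $\iota_*$ is fully faithful on each of $\cB_w,\dots,\cB_{n-1}$, and the images are semi-orthogonal.
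These functors have left adjoints, namely the weight components of $\iota^*$.
We obtain
\[
D(\cX) = \langle \iota_*\cB_w, \dots, \iota_*\cB_{n-1}, \cA \rangle,
\]
where $\cA$ consists of the objects $\alpha$ such that $\iota^*\alpha$ has its weights among $0,\dots,w-1$.
It remains to show that $\Phi$ is an equivalence onto $\cA$.

\vskip 1pc

{\em Step 2}.
We find local generators, where generation is by shifts, cones and direct summands.

We claim first that, over a chart, $D(\cX')$ is generated by the $L(\chi,j)$ with $(\chi,j)$ small.
Over the chart, $P'$ is open in the smooth affine variety $Q/\langle \gamma \rangle$,
so the $L(\chi,j)$ for all characters of $T'$ generate.
The Koszul complex of $y_1,\dots,y_c$ is exact on $P'$.
After a twist, its two end terms are line bundles with second indices $j$ and $j+w$, either one of which may be prescribed,
and all other terms have second indices strictly in between.
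The claim follows by ascending and descending induction on $j$.

We claim next that any $\alpha \in \cA$ is generated, over a sufficiently small chart around a given $z \in F$,
by the $\cO(\chi)$ with $(\chi,j)$ small for some $j$.
We represent $\alpha$ by a bounded complex of equivariant vector bundles.
Near $z$ each term has a basis of eigensections, so it is a sum of line bundles $\cO(\chi)$.
If a matrix entry of a differential is non-zero at $z$, then it is invertible on a smaller chart,
and we cancel the two summands which it connects.
In the end all differentials vanish at $z$.
Then the fiber of every remaining $\cO(\chi)$ is a summand of the derived fiber of $\alpha$ at $z$,
so its weight is among $0,\dots,w-1$.

\vskip 1pc

{\em Step 3}.
We define $\Theta: D(\cX) \to D(\cX')$ by $\Theta(\alpha) = q_*(p^*\alpha((w-1)E))$.

By Lemma~\ref{geometry}~(3) and the projection formula, we have for small $(\chi,j)$
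\[
\Phi(L(\chi,j)) = \cO(\chi), \qquad
\Theta(\cO(\chi)) = q_*\big(q^*L(\chi,j)((w-1-j)E)\big) = L(\chi,j).
\]
In particular $\Phi$ takes values in $\cA$ by Step 2.
The counits $q^*q_* \to \text{Id}$ and $p^*p_* \to \text{Id}$ give morphisms of functors
\[
\Phi\Theta(\alpha) \to p_*(p^*\alpha((w-1)E)) = \alpha, \qquad
\Theta\Phi(\beta) \to q_*(q^*\beta((w-1)E)) = \beta,
\]
which commute with restriction to open subsets of $|\cX|$, and are isomorphisms away from $|\cZ|$.
For $\alpha = \cO(\chi)$ and $\beta = L(\chi,j)$ with $(\chi,j)$ small, they are obtained by applying $p_*$ and $q_*$,
respectively, to the inclusions
\[
p^*\alpha(jE) \subset p^*\alpha((w-1)E), \qquad q^*\beta((w-1-j)E) \subset q^*\beta((w-1)E).
\]
So they are isomorphisms for these objects, again by Lemma~\ref{geometry}~(3).
Being an isomorphism is a local property, and Step 2 shows that they are isomorphisms for all
$\alpha \in \cA$ and $\beta \in D(\cX')$.
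Hence $\Phi: D(\cX') \to \cA$ is an equivalence.
\end{proof}

The following remark will serve to locate the centers.
We call $z \in P$ {\em ordinary} if the fixed locus of $T_z$ has codimension at most $1$ at $z$.
This is an open condition, as one sees on a slice.
Let $\Sigma(\cX) \subset |\cX|$ be the image of the points which are not ordinary.

\begin{Lem}\label{ordinary}
If $z \in F$ is ordinary, then $c = 1$, the stabilizer of $z$ in $\cZ$ is trivial,
and all points of $P'$ above $z$ are ordinary.
\end{Lem}

\begin{proof}
The component through $z$ of the fixed locus of $T_z$ is contained in $F$ and has codimension at most $1$.
So it equals $F$, and we have $c = 1$ and $T_z = T_F$.
An element of $T \times \Gm$ which fixes a point of $E$ above $z$ lies in $T_F \times \Gm$.
It acts trivially on $F$, and multiplies $y_1$ by a scalar, which is $1$ because $y_1 \ne 0$ at that point.
Thus it fixes the divisor $E \cong E'$ pointwise.
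\end{proof}

\section{known results}\label{known}

Here we state the results which we quote in the remaining sections.

\begin{Thm}[\cite{BKR}]\label{BKR}
For a finite subgroup $H \subset SL(3,\bC)$, the Hilbert scheme $Y_0$ of $H$-clusters in $\bC^3$
is a projective crepant resolution of $\bC^3/H$, which is an isomorphism over the free orbits.
Pulling back to the universal cluster and pushing forward to $\bC^3$ is an equivalence $D(Y_0) \to D([\bC^3/H])$.
\end{Thm}

We need three elementary facts on divisors above a variety, the last of which goes back to Zariski and Abhyankar:

\begin{Thm}[\cite{KM}~2.36, proof of 5.20, and 2.45]\label{divisors}
(1) A KLT pair has only finitely many exceptional prime divisors above it with log discrepancy at most $1$.

(2) Let $\rho: X' \to X$ be a finite surjective morphism of normal varieties with $K_{X'}+B' = \rho^*(K_X+B)$.
If a prime divisor $\Delta'$ above $X'$ lies over $\Delta$ with ramification index $e$, then
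$A_{X',B'}(\Delta') = eA_{X,B}(\Delta)$.

(3) An exceptional prime divisor above a smooth variety $M$ appears after blowing up its center finitely many times.
In particular it is birational to a projective space bundle whose fibers have positive dimension and are contracted in $M$.
\end{Thm}

Surfaces will be decomposed by the next two theorems:

\begin{Thm}[\cite{Beauville}~Chapters III, V, VI]\label{surface}
Let $S$ be a smooth surface which is projective over an affine variety $X$.
Suppose that a general point of $S$ lies on a rational curve which is contracted in $X$.
Then $S$ is obtained over $X$ by successively blowing up points, either from $\bP^2$ or from
the projectivization of a rank $2$ vector bundle on a smooth curve which is projective over $X$.
\end{Thm}

This is the classification of uniruled surfaces if the image of $S$ is a point.
Otherwise it is the description of fibrations of genus $0$, applied to the Stein factorization.

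\begin{Thm}[\cite{Orlov}]\label{Orlov}
The derived category of the blow-up of a smooth surface $S$ at a point has an SOD into $D(\Spec \bC)$ and $D(S)$.
That of the projectivization of a rank $2$ vector bundle on a smooth curve $C$ has an SOD into two copies of $D(C)$.
\end{Thm}

Finally we recall the homotopy invariance of equivariant $K$-theory:

\begin{Thm}[\cite{Thomason}]\label{K}
For a finite subgroup $G \subset GL(d,\bC)$, the Grothendieck group of $D([\bC^d/G])$ is the representation ring of $G$.
In particular it is a finitely generated abelian group.
\end{Thm}

\section{maximal $\bQ$-factorial terminalization}

In this section we choose the order of the extractions.
The choice rests on two lemmas, the first of which is a form of the Reid-Tai computation.

\begin{Lem}\label{age}
Let $\Delta$ be a prime divisor above $|\cX|$ with $A_{\cX}(\Delta) \le 1$.
Then either $\Delta$ lies on $|\cX|$ and $A_{\cX}(\Delta) = 1$, or $A_{\cX}(\Delta)$ is the age of a sector of $\cX$.
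\end{Lem}

\begin{proof}
We pass to an \'etale neighborhood $M/T_z$ of a point of the image of $\Delta$, where $M$ is a slice of dimension $d$.
Let $\Delta'$ be a prime divisor over $\Delta$ on a normal equivariant birational model of $M$, and let $e$ be its ramification index.
Then $A_{M,0}(\Delta') = eA_{\cX}(\Delta) \le e$ by Theorem~\ref{divisors}~(2).
If $e = 1$, then we are in the first case because $M$ is smooth.

Assume that $e > 1$.
The subgroup of $T_z$ which fixes $\Delta'$ pointwise is cyclic of order $e$.
At a general point of $\Delta'$ we choose formal coordinates $u_1,\dots,u_d$ with $\Delta' = \{u_1 = 0\}$,
such that a generator $h$ of this subgroup multiplies $u_1$ by $\zeta_e$ and fixes the other $u_i$.
The image of this point in $M$ is fixed by $h$.
There we choose coordinates $x_i$ with $h^*x_i = \zeta_e^{b_i}x_i$ and $0 \le b_i < e$.
The component of $P^h$ through this image defines a sector of age $b/e$, where $b = \sum b_i > 0$.

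Each $x_i$ pulls back to $u_1^{b_i}$ times a power series in $u_1^e,u_2,\dots,u_d$.
Hence
\[
dx_1 \wedge \dots \wedge dx_d = u_1^{b-1}\varphi \, du_1 \wedge \dots \wedge du_d
\]
for another such series $\varphi$.
Therefore $eA_{\cX}(\Delta) \in b + e\bZ_{\ge 0}$.
Since $b > 0$ and $eA_{\cX}(\Delta) \le e$, we conclude that $A_{\cX}(\Delta) = b/e$.
\end{proof}

\begin{Lem}\label{growth}
Let $\cX'$ be the extraction of a sector of age $a \le 1$.
Then every prime divisor $\Delta$ above $|\cX|$ satisfies
\[
A_{\cX}(\Delta) \le A_{\cX'}(\Delta) \le A_{\cX}(\Delta)/a.
\]
\end{Lem}

\begin{proof}
We regard $E'$ as a $\bQ$-divisor on $|\cX'|$.
Lemma~\ref{geometry}~(2) gives
\[
A_{\cX}(\Delta) = A_{\cX'}(\Delta) - (1-a)\ord_{\Delta}(E').
\]
On a slice, $E'$ is a smooth divisor in a smooth variety, so it forms a log canonical pair.
By Theorem~\ref{divisors}~(2), this means that $0 \le \ord_{\Delta}(E') \le A_{\cX'}(\Delta)$, and both inequalities follow.
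\end{proof}

\begin{Thm}\label{maximal}
Let $\cX = \cX_0$ be an orbifold of any dimension.
As long as $\cX_k$ has a sector of age at most $1$, choose one whose age is the largest among these, and
let $\cX_{k+1}$ be its extraction.
Then the sequence terminates, and its last term is the stack $\tilde Y$ associated to a
maximal $\bQ$-factorial terminalization $Y$ of $(|\cX|,B_{\cX})$ with only quotient singularities.
\end{Thm}

\begin{proof}
Let $\cS_k$ be the set of prime divisors $\Delta$ above $|\cX|$ with $A_{\cX_k}(\Delta) \le 1$.
It contains all prime divisors on $|\cX_k|$.
We claim that it does not depend on $k$.
We have $\cS_{k+1} \subset \cS_k$ by Lemma~\ref{growth}.
Conversely, let $\Delta \in \cS_k$.
If $\Delta$ lies on $|\cX_k|$, then it lies on $|\cX_{k+1}|$.
If not, then $A_{\cX_k}(\Delta)$ is the age of a sector by Lemma~\ref{age},
so it is at most the age $a$ of the chosen sector.
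Then $A_{\cX_{k+1}}(\Delta) \le 1$ by Lemma~\ref{growth}.
In either case $\Delta \in \cS_{k+1}$.

A step with $c \ge 2$ makes one more exceptional member of $\cS_0$ appear on the coarse space.
By Theorem~\ref{divisors}~(1), there are only finitely many such steps.
A step with $c = 1$ has $a < 1$, so it keeps the coarse space and strictly decreases the boundary by Lemma~\ref{geometry}.
As the coefficients of the boundary have the form $1-1/e$, the sequence terminates, say at $\cX_N$.

Put $Y = |\cX_N|$.
It is projective over $|\cX|$ and has quotient singularities, so it is $\bQ$-factorial.
Since $\cX_N$ has no sector of age at most $1$, Lemma~\ref{age} shows that every member of $\cS_N$ lies on $Y$
and has log discrepancy $1$ for $\cX_N$.
Thus $B_{\cX_N} = 0$, $\cX_N = \tilde Y$, the variety $Y$ is terminal, and its prime divisors are exactly the members of
$\cS_N = \cS_0$.
\end{proof}

\begin{Expl}
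The order matters.
Let $\cX$ be the quotient stack of type $\frac 18(1,3)$.
In the notation of Example~\ref{star}, the divisor $\Delta$ given by the vector $\frac 12(1,1)$ has $A_{\cX}(\Delta) = 1$.
Suppose that we first extract the sector $\frac 18(1,3)$, which has age $\frac 12$.
Since $\frac 12(1,1) = \frac 43 \cdot \frac 18(1,3) + \frac 13(1,0)$, we get $A_{\cX'}(\Delta) = \frac 53$,
and no later extraction of age at most $1$ can produce $\Delta$.
\end{Expl}

Applying the same process to the centers, we obtain the following.

\begin{Cor}\label{varieties}
In Theorem~\ref{maximal}, assume that $d = \dim \cX \le 3$.
Then there is an SOD
\[
D(\cX) = \langle D(S_1), \dots, D(S_r), D(\tilde Y) \rangle,
\]
where the $S_i$ are smooth varieties of dimension less than $d$, projective over $|\cX|$, with the following properties:

\begin{enumerate}
\item The image of $S_i$ consists of points with non-trivial stabilizer.

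\item If $\dim S_i = d-1$, then $S_i$ is birational over $|\cX|$ to a prime divisor above $|\cX|$.

\item $S_i$ maps either into $\Sigma(\cX)$ or birationally onto a component of $B_{\cX}$.
\end{enumerate}

If $d \le 2$, then $\tilde Y = Y$ is a smooth variety.
\end{Cor}

\begin{proof}
The ages of $(g,F)$ and $(g^{-1},F)$ add up to the codimension of $F$.
So $\tilde Y$ has no sector at all if $d \le 2$, which proves the last assertion.

By Theorem~\ref{sod}, $D(\cX)$ has an SOD into copies of the categories $D(\cZ)$ of the chosen centers,
followed by $D(\tilde Y)$.
By induction on $d$, each $D(\cZ)$ has an SOD into the derived categories of a resolution of $|\cZ|$ and of
smooth varieties of smaller dimension, the latter lying over points of $\cZ$ with non-trivial stabilizer.
This gives the SOD and (2).
The property (1) holds because an extraction does not change the open locus where the stabilizers are trivial.

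By Lemma~\ref{ordinary} and induction on $k$, the following is true over $|\cX| \setminus \Sigma(\cX)$:
all points of $\cX_k$ are ordinary, all centers have codimension $1$ and trivial stabilizers, and $|\cX_k| = |\cX|$.
Thus a center which does not map into $\Sigma(\cX)$ maps birationally onto a component of $B_{\cX}$,
and the varieties of smaller dimension which come from it do map into $\Sigma(\cX)$.
This proves (3).
\end{proof}

\section{proof of Theorem~\ref{main}}

{\em Step 1}.
We pass to an orbifold, as in \cite{IU}~Theorem~4.1 and \cite{GL3}.

Put $H = G \cap SL(3,\bC)$, and let $Y_0$ be as in Theorem~\ref{BKR}.
The group $\bar G = G/H$ acts faithfully on $Y_0$, and the determinant embeds it in $\Gm$.
Hence
\[
\cX = [Y_0/\bar G] = [P/\Gm], \qquad P = (Y_0 \times \Gm)/\bar G,
\]
is an orbifold, and $|\cX| \to X$ is projective and birational.

The universal cluster is $G$-stable, so the formula of Theorem~\ref{BKR} also defines a functor $D(\cX) \to D([\bC^3/G])$.
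The two functors are compatible with restriction and induction between $H$ and $G$.
On both sides, the morphisms between two objects are the $\bar G$-invariant morphisms between their restrictions.
Hence the new functor is fully faithful.
Its image contains all induced objects, and is closed under direct summands because idempotents split in $D(\cX)$.
Every object is a summand of the induction of its restriction, so $D(\cX) \cong D([\bC^3/G])$.

Since $Y_0$ is crepant and $H$ contains no quasi-reflection, $K_{Y_0}$ is the pull-back of $K_X+B$.
So the same is true of $K_{|\cX|}+B_{\cX}$, and $A_{\cX} = A_{X,B}$.
Therefore the variety $Y$ of Theorem~\ref{maximal} is a maximal $\bQ$-factorial terminalization of $(X,B)$,
and Corollary~\ref{varieties} gives
\[
D([\bC^3/G]) = \langle D(S_1), \dots, D(S_r), D(\tilde Y) \rangle.
\]
If $G = H$, then $r = 0$ and we are done.
Otherwise the origin is one of the $V_j$, so that points are allowed among the $Z_i$.
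It remains to decompose the $D(S_i)$.

\vskip 1pc

{\em Step 2}.
We locate the $S_i$ and treat the surfaces.

Let $\Sigma \subset X$ be the union of the $\pi(V_j)$ with $\dim V_j \le 1$.
Take $x \in \bC^3$ with $\pi(x) \notin \Sigma$, and let $G_x$ be its stabilizer.
If $G_x \subset H$, then $\bar G$ acts freely on the fiber of $\bC^3/H$ over $\pi(x)$, hence on that of $Y_0$.
If $G_x \not\subset H$, then the fixed space of $G_x$ is one of the $V_j$, and it has to be a plane.
In this case $G_x \cap H = \{1\}$, so $\cX$ coincides with $[\bC^3/G]$ near $\pi(x)$, and the point is ordinary.
By Corollary~\ref{varieties}~(1) and (3), each $S_i$ therefore maps either into $\Sigma$ or
birationally onto $\pi(V_j)$ for a plane $V_j$.

We note that $V_j/G_j$ is the normalization of $\pi(V_j)$ for every $j$.
So in the second case $S_i$ is a resolution of $V_j/G_j$, and it is obtained from the minimal resolution by blowing up points.
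By Theorem~\ref{Orlov}, $D(S_i)$ has an SOD into terms of the kinds (0) and (2).

Suppose that $S_i$ is a surface which maps into $\Sigma$.
By Corollary~\ref{varieties}~(2), it is birational to an exceptional prime divisor above $X$.
A prime divisor above $\bC^3$ lying over this divisor is exceptional too, and it dominates $S_i$ by a generically finite rational map.
By Theorem~\ref{divisors}~(3), a general point of $S_i$ lies on a rational curve which is contracted in $X$.
Theorems~\ref{surface} and \ref{Orlov} then decompose $D(S_i)$ into the derived categories of points and of
smooth curves which are projective over $\Sigma$.

\vskip 1pc

{\em Step 3}.
We are left with the terms $D(C)$, where $C$ is a smooth curve which is projective over $\Sigma$.

The Grothendieck group of $D(C)$ is a direct summand of that of $D([\bC^3/G])$, so its quotient $\Pic(C)$ is finitely generated
by Theorem~\ref{K}.
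The smooth completion $\bar C$ has only finitely many more points, so $\Pic(\bar C)$ is finitely generated as well.
Hence the Jacobian of $\bar C$ is trivial, and $C$ is rational.

If $C$ maps to a point, then $C \cong \bP^1$, and $D(C) = \langle \cO(-1),\cO \rangle$ gives two terms of the kind (0).
Otherwise $C$ is finite over $\pi(V_j)$ for a line $V_j$, and hence over the normalization $V_j/G_j$.
Then $C$ is affine and of the kind (1).
This completes the proof. \qed

\end{document}
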